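\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{ques}[prop]{Question}

\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rema}{Remark}

\numberwithin{equation}{section}

\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\tc}{\mathtt{c}}
\newcommand{\inv}{^{-1}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\red}{\Rightarrow}
\newcommand{\gets@}{}
\newcommand{\lead}{\rightsquigarrow}
\newcommand{\tri}{\mathrel{\triangleright}}
\let\s=\sigma
\let\ge=\geqslant
\let\le=\leqslant

\begin{document}

\title{On the length of words in handle reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a fixed number of strands, the words obtained from a braid word by handle reduction have been expected to be at most linearly longer than the initial word. We show that this is false, even for the final word: on $50$ strands, there are words of length at most~$\ell$ from which a sequence of handle reductions leads to a handle-free word of length of order~$\ell^2$. The proof shows that handle reduction can reverse, merge and cut long blocks of letters while consuming only a bounded number of input letters per operation.
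\end{abstract}

\maketitle

Handle reduction \cite{Dfo} is a rewriting procedure on braid words that extends free reduction. It solves the word problem of the braid group~$B_n$, and it decides the Dehornoy ordering \cite{DDRW}. Dehornoy proved that it terminates in whatever order the handles are reduced. His upper bounds for the number of steps and for the length of the words are exponential, whereas experiments show short computations and short words. In particular, a positive answer has been expected to the following question, which is the one that motivates~\cite{DW}.

\begin{ques} \label{Q:Main}
Given $n$, is there a constant~$C_n$ such that every word obtained by handle reduction from an $n$~strand braid word of length~$\ell$ has length at most~$C_n\ell$?
\end{ques}

Dehornoy and Wiest \cite{DW} approached this question through word reversing. They showed that reversing, combined with the braid relations on positive or negative subwords, can produce arbitrarily long freely reduced words from a fixed one. Their example uses the relation $\s_1\s_2\s_1=\s_2\s_1\s_2$, which handle reduction does not apply, so it left Question~\ref{Q:Main} open. One consequence of a positive answer, the existence of $\s$-definite representatives of linear length, has been established by other methods \cite{DyW, Fro}. In the other direction, Vernitski \cite{Ver} recently found trivial braid words that cannot be untangled by elementary moves without becoming longer. As far as we know, no superlinear lower bound for the length of the words in handle reduction has been published.

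We answer Question~\ref{Q:Main} in the negative. The failure is not confined to intermediate words: it affects the output.

\begin{prop} \label{P:Main}
There is a constant $c>0$ such that, for every $n\ge 50$ and every large enough~$\ell$, there is an $n$~strand braid word of length at most~$\ell$ from which some sequence of handle reductions leads to a handle-free word of length at least~$c\ell^2$.
\end{prop}

More precisely, for each $j\ge1$ we construct a word of length~$O(j)$ that reduces, up to commutation relations, to~$U^j$, where
\begin{equation} \label{E:U}
U=\s_{46}^{-(2j-1)}\cdot\s_{49}\inv\s_{48}\inv\s_{47}\inv\s_{46}\inv\cdot\s_{47}^{\,2j-1}\cdot\s_{46}\inv\s_{47}\inv\s_{48}\inv\s_{49}\inv .
\end{equation}

Like Question~\ref{Q:Main} and Dehornoy's termination theorem, Proposition~\ref{P:Main} concerns arbitrary reduction sequences, with handles as originally defined in~\cite{Dfo}. Our sequences follow a specially chosen order, and they do not always delete a pair $\s_i\s_i\inv$ as soon as it appears. We do not determine the behaviour of a prescribed strategy, such as always reducing the leftmost handle.

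The proof has two parts. In Section~\ref{S:Cycle} we find a $4$~strand word of length~$O(j)$ that reproduces itself, together with an extra factor $\s_1^{-(2j-1)}\s_1^{2j-1}$, after a bounded number of operations on long positive or negative blocks. Using such a cycle is an idea taken from the counterexample of~\cite{DW}. The differences are that ours applies no relation $\s_i\s_{i+1}\s_i=\s_{i+1}\s_i\s_{i+1}$ to cut a block, and that a single turn produces a long factor. In Sections~\ref{S:Chains} and~\ref{S:Long} we show that, with the help of additional strands, handle reduction can carry out each block operation at the expense of a bounded number of letters placed at the two ends of the word. So $j$~turns require $O(j)$ letters and produce about~$4j^2$.


\section{Handle reduction}

A braid word is a word in the letters~$\s_i^{\pm1}$, and $\equiv$ denotes equivalence of braid words. A word is \emph{monotone} if it is positive or negative. We write $\sh$ for the substitution $\s_i\mapsto\s_{i+1}$. A \emph{commutation} exchanges two adjacent letters $\s_i^{\pm1}$, $\s_k^{\pm1}$ with $|i-k|\ge2$.

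\begin{defi} \cite{Dfo}
A \emph{$\s_i$-handle} is a word $\s_i^e v\s_i^{-e}$, with $e=\pm1$, such that $v$ contains no $\s_i^{\pm1}$ and no~$\s_{i-1}^{\pm1}$. It is \emph{permitted} if all letters $\s_{i+1}^{\pm1}$ of~$v$ have the same exponent. \emph{Reducing} a permitted handle means deleting its first and last letters and replacing each $\s_{i+1}^d$ in~$v$ with $\s_{i+1}^{-e}\s_i^d\s_{i+1}^e$. A word is \emph{handle-free} if none of its factors is a handle.
\end{defi}

Deleting a pair $\s_i^e\s_i^{-e}$ is a particular handle reduction. We use the following theorem of Dehornoy.

\begin{prop} \cite{Dfo} \label{P:Dehornoy}
Every braid word can be transformed into an equivalent handle-free word by finitely many handle reductions. A handle-free word that represents~$1$ is empty.
\end{prop}

We write $w\red w'$ if $w'$ is obtained from~$w$ by handle reductions and commutations. Allowing commutations is harmless:

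\begin{lemm} \label{L:Comm}
If $w\red w'$ holds, then handle reductions alone transform $w$ into a word that differs from~$w'$ by commutations. If $w'$ is handle-free, so is that word.
\end{lemm}

\begin{proof}
A commutation does not change the position of the letters $\s_{i-1}^{\pm1}$, $\s_i^{\pm1}$, $\s_{i+1}^{\pm1}$ relative to the letters~$\s_i^{\pm1}$. So it matches the handles of the two words, and preserves being permitted. Reducing matching handles gives words that differ by commutations. The only case to check is when a letter $\s_{i+1}^{\pm1}$ inside the handle is exchanged with~$\s_k^{\pm1}$. Then $\s_k^{\pm1}$ is inside the handle too, so $k\le i-2$ or $k\ge i+3$, and it commutes with both $\s_i$ and~$\s_{i+1}$. We conclude by induction.
\end{proof}

The \emph{mirror image} of a word is obtained by changing the sign of every exponent. The relation $\red$ is invariant under mirror image, so each statement below has a mirror version, which we use freely.

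We also need some Garside theory \cite{Gar}, \cite[Chapter~9]{Eps}. The group $B_n$ is a lattice for the order in which $\alpha\preccurlyeq\beta$ means that $\alpha\inv\beta$ is positive. Every braid~$\beta$ has a unique expression $NP$, with $N$ a negative braid and $P$ a positive braid, such that $N\inv$ and~$P$ have no nontrivial common left divisor; here $N=1\wedge\beta$. Symmetrically, it has a unique expression $PN$ such that $P$ and~$N\inv$ have no nontrivial common right divisor. We call these expressions, and the words representing their factors, \emph{irreducible fractions}.

Recall that \emph{reversing} replaces $\s_i^e\s_k^{-e}$, for $|i-k|=1$, with $\s_k^{-e}\s_i^{-e}\s_k^e\s_i^e$. The reduction of a permitted handle is a sequence of reversings and commutations followed by the deletion of a pair. Indeed, one slides the first letter to the right if the letters $\s_{i+1}^{\pm1}$ have exponent~$-e$, and the last letter to the left otherwise. In a reversing or a commutation, every new prefix is $\succcurlyeq$ the meet of the two prefixes that delimit the modified factor. So, as observed in~\cite{Dfo}, for every braid~$\omega$ the property
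\begin{equation} \label{E:Above}
\text{every prefix of the word represents a braid $\succcurlyeq\omega$}
\end{equation}
is preserved by reversings, commutations and handle reductions.

The next lemmas describe what happens when one strand crosses several others.

\begin{lemm} \label{L:Stair}
Let $D=\s_a\s_{a+1}\ldots\s_b$, and let $v$ be a monotone word in the letters $\s_a^{\pm1},\ldots,\s_{b-1}^{\pm1}$.

(i) If $v$ is negative, then $Dv\red\sh(v)D$. If $v$ is positive, then $vD\inv\red D\inv\sh(v)$.

(ii) In both cases, $D\inv\sh(v)D\red v$.
\end{lemm}

\begin{proof}
$(i)$ For a single letter, reduce the $\s_i$-handle of $D\s_i\inv$ or of $\s_iD\inv$, and commute the new letter $\s_{i+1}^{\mp1}$ to the end of the word. Then iterate.

$(ii)$ For $a\le i\le b+1$, let $\psi_i$ map $\s_k^d$ to $\s_{k-1}^d$ for $k<i$, to $\s_i\s_{i-1}^d\s_i\inv$ for $k=i$, and to $\s_k^d$ for $k>i$. Put
$$W_i=\s_b\inv\ldots\s_i\inv\cdot\psi_i(\sh(v))\cdot\s_i\ldots\s_b .$$
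Then $W_a=D\inv\sh(v)D$ and $W_{b+1}=v$. In~$W_i$, the letters $\s_i^{\pm1}$ are the ends of disjoint handles $\s_i\inv\ldots\s_i$. These are permitted since $v$ is monotone, and reducing all of them gives~$W_{i+1}$.
\end{proof}

\begin{lemm} \label{L:Bracket}
Let $D=\s_a\ldots\s_b$, and let $X_0$ be a positive word followed by a negative word, both in the letters $\s_a^{\pm1},\ldots,\s_{b-1}^{\pm1}$. Then we have
$$D\,X_0\,D\inv\red\sh(N)\,D\,D\inv\,\sh(P),$$
where $N$ is negative, $P$ is positive, and $NP$ is an irreducible fraction equivalent to~$X_0$.
\end{lemm}

\begin{proof}
We consider words $\sh(N)\,D\,X\,D\inv\,\sh(P)$ with $N$ negative, $P$ positive, and $N,X,P$ in the same letters as~$X_0$. Initially $X=X_0$ and $N$, $P$ are empty. We repeat the following step.

First make $X$ handle-free, using Proposition~\ref{P:Dehornoy}. If $X$ is now empty, stop. Otherwise, the generator of least index in~$X$ occurs with one sign only. Assume that it is positive. We claim that $X=X_1\s_iX_2$, where $X_2$ involves only indices greater than~$i$ and contains no positive~$\s_{i+1}$. Indeed, start with the last occurrence of the generator of least index, say~$\s_i$. The letters $\s_{i+1}^{\pm1}$ that follow it all have the same sign, as $X$ is handle-free. If they are positive, pass to the last of them, and continue in the same way.

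Now $\s_iX_2\,\s_b\inv\ldots\s_{i+1}\inv\s_i\inv$ is a permitted handle. Reducing it gives
$$\s_iX_2\,D\inv\red\phi(X_2)\,D\inv\,\s_{i+1},$$
where $\phi$ replaces each $\s_{i+1}^d$ with $\s_{i+1}\inv\s_i^d\s_{i+1}$. So $X$ becomes $X_1\phi(X_2)$, and $P$ becomes~$\s_iP$. If the generator of least index is negative, we find symmetrically $X=X_1\s_i\inv X_2$, where $X_1$ involves only indices greater than~$i$ and contains no~$\s_{i+1}\inv$. Then $DX_1\s_i\inv\red\s_{i+1}\inv D\,\phi(X_1)$, so $X$ becomes $\phi(X_1)X_2$ and $N$ becomes~$N\s_i\inv$.

In both cases the word $NXP$ is modified by reversings and commutations. Let $\beta$ be the braid it represents, and $\omega=1\wedge\beta$. The word~$X_0$ satisfies~\eqref{E:Above}, hence so does $NXP$ at all times. Thus $N\succcurlyeq\omega$ and $\beta P\inv\succcurlyeq\omega$, which bounds the lengths of $N$ and~$P$. So the process stops. At that time, $N$ is a lower bound of $1$ and~$\beta$ that satisfies $N\succcurlyeq\omega$, whence $N\equiv\omega$.
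\end{proof}

\begin{lemm} \label{L:Nested}
Let $v=\s_a^d\ldots\s_{b-1}^d\,\s_b^k\,\s_{b-1}^d\ldots\s_a^d$, with $2\le a\le b$, $d=\pm1$ and $k\ne0$. Then, for $e=\pm1$, we have
$$\s_{a-1}^e\,v\,\s_{a-1}^{-e}\red\s_a^{-e}\ldots\s_b^{-e}\cdot\sh\inv(v)\cdot\s_b^e\ldots\s_a^e .$$
\end{lemm}

\begin{proof}
For $a=b$, reduce the handle and delete the pairs $\s_a^e\s_a^{-e}$. Otherwise write $v=\s_a^dv'\s_a^d$. Reducing the handle gives $\s_a^{-e}\s_{a-1}^d\,(\s_a^ev'\s_a^{-e})\,\s_{a-1}^d\s_a^e$. Apply the induction hypothesis to the middle factor, and commute the two letters~$\s_{a-1}^d$ inwards.
\end{proof}


\section{A cycle on four strands} \label{S:Cycle}

We write $\ta,\tb,\tc$ for the generators $\s_1,\s_2,\s_3$ of~$B_4$. A \emph{block} is a monotone word in these letters, considered up to equivalence of monotone words. Each block has a specified sign, which matters only if it is empty.

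\begin{defi}
A \emph{block operation} on a finite sequence of blocks is one of the following.

$(i)$ \emph{Reversing}: replace two adjacent blocks of opposite signs with the two factors of the equivalent irreducible fraction that has the signs in the other order.

$(ii)$ \emph{Merging}: replace two adjacent blocks of the same sign with their product.

$(iii)$ \emph{Cutting}: replace a block with two blocks $v',v''$ of the same sign, provided that every monotone word representing it can be turned into~$v'v''$ by commutations.
\end{defi}

Put
$$x=\tb\ta,\qquad y=\ta\tb,\qquad u=\tc\tb\tb\tc,\qquad t=xy,\qquad \rho=xuy,\qquad F=y\inv u\inv .$$
Fix $j\ge1$, put $\kappa=2j-1$, and consider the four blocks
$$V_1=\rho^{j+1}xu,\qquad V_2=x\inv\rho^{-(j+2)}F,\qquad V_3=y\rho^{j+2},\qquad V_4=\tc\inv\tb^{-2j}.$$

\begin{prop} \label{P:Cycle}
A number of block operations bounded independently of~$j$ transforms $(V_1,V_2,V_3,V_4)$ into $(\ta^{-\kappa},\ta^\kappa,V_1,V_2,V_3,V_4)$. The intermediate sequences have at most $8$~blocks.
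\end{prop}

\begin{proof}
In $\tc$, $t$ and~$\rho$, the first two strands run in parallel. If we view them as one thick strand, these braids become $\s_2$, $\s_1^2$ and $\s_1\s_2^2\s_1$ in~$B_3$. So they commute with~$\ta$, and $z=\rho\tc^2\equiv\tc t\tc t\equiv t\tc t\tc$, the full twist of~$B_3$, commutes with all of them. The full twist of~$B_4$ is $\Delta^2\equiv\rho\,\ta^2\tc^2$.

In a power of~$\rho$, two consecutive occurrences of a letter are separated by zero or two letters that do not commute with it. So no braid relation of length three ever applies, and a factor of a power of~$\rho$ has only one positive representative up to commutations. The same is true for positive words in $\ta$ and~$\tc$, and for $\tc^it$ and~$t\tc^i$. This justifies all the cuts below, and it shows which generators divide these words.

Substituting $\rho\equiv z\tc^{-2}$ and $zt\inv\equiv\tc t\tc$ in the words $\rho^{-i}t\rho^i$, $\rho^{-i}t\rho^{i-1}$, $\rho^it\inv\rho^{-(i-1)}$ and $\rho^it\inv\rho^{-i}$, we obtain, for $i\ge1$,
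\begin{align}
\rho^{-(i-1)}F\cdot y\rho^i&\equiv\tc^{2i}t\cdot\tc^{-2i}, \label{E:F1}\\
\rho^{-(i-1)}F\cdot y\rho^{i-1}&\equiv\tc^{2i-1}\cdot t\inv\tc^{-(2i-1)}, \label{E:F2}\\
\rho^{i-1}xu\cdot x\inv\rho^{-(i-1)}&\equiv\tc^{-(2i-1)}\cdot t\tc^{2i-1}, \label{E:F3}\\
\rho^{i-1}xu\cdot x\inv\rho^{-i}&\equiv\tc^{-2i}t\inv\cdot\tc^{2i}. \label{E:F4}
\end{align}
All eight fractions are irreducible. On the left-hand sides, the only generators that can stand next to the dot are $\tc^{\pm1}$ on its left and $\ta^{\pm1}$ on its right. On the right-hand sides they are $\tb^{\pm1}$ on one side and $\tc^{\pm1}$ on the other. So block reversing exchanges the two sides of each formula.

A block $\ta^{\pm\kappa}$ can be exchanged with an adjacent power of~$\tc$ of the same sign, by merging and cutting. It can be exchanged by one reversing with an adjacent block of the opposite sign that is a product of powers of $\tc,t,\rho$. Indeed, such a block commutes with~$\ta$, and its first two strands do not cross, so the fractions are irreducible. Therefore $\ta^{-\kappa}$ can \emph{jump} over a pair of blocks forming the left-hand side of \eqref{E:F1} or~\eqref{E:F3}: reverse the pair, exchange $\ta^{-\kappa}$ with both blocks, and reverse the pair again. Likewise $\ta^\kappa$ can jump over the left-hand side of~\eqref{E:F4}.

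\emph{Step 1: creating $\ta^{-\kappa}$.} Cut $V_3$ into $(y\rho^2,\rho^j)$, and reverse $(\rho^j,V_4)$ into $(N,P)$. We have
$$\rho^jV_4\equiv(\ta\tc)^{-2j}\,\eta\qquad\text{with}\qquad\eta=\Delta^{2j}(\tb^{2j}\tc)\inv .$$
The braid $\eta$ is positive, since $\tb^{2j}\tc$ is a product of $2j$~simple braids. It is not left divisible by~$\ta^2$. Otherwise $\tb^{2j}\tc\ta^2$ would divide the central braid~$\Delta^{2j}$, whereas its greedy normal form $(\tb,\ldots,\tb,\tb\tc\ta,\ta)$ has $2j+1$ factors. Hence $N$ is a word in $\ta\inv$ and~$\tc\inv$ with at least $\kappa$~letters~$\ta\inv$. Cut it into $(\ta^{-\kappa},N')$ and reverse $(N',P)$.

We have $N'P\equiv\rho^j\ta^\kappa\cdot V_4$, and this fraction is irreducible: the only generator that right divides $V_4\inv$ is~$\tc$, and the last two strands of $\rho^j\ta^\kappa$ do not cross. So we reach
$$(V_1,\ V_2,\ y\rho^2,\ \ta^{-\kappa},\ \rho^j\ta^\kappa,\ V_4).$$

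\emph{Step 2: extracting $\ta^{-\kappa}$.} Cut $V_2$ into $(x\inv\rho^{-(j+1)},\rho\inv F)$. Let $\ta^{-\kappa}$ jump over $(\rho\inv F,y\rho^2)$, by \eqref{E:F1} with $i=2$. Then let it jump over $(V_1,x\inv\rho^{-(j+1)})$, by \eqref{E:F3} with $i=j+2$. After two mergings we have
$$(\ta^{-\kappa},\ V_1,\ V_2,\ V_3\ta^\kappa,\ V_4).$$

\emph{Step 3: separating $\ta^\kappa$.} Cut $V_2$ into $(x\inv,\rho^{-(j+2)}F)$, and reverse the pair $(\rho^{-(j+2)}F,V_3\ta^\kappa)$. By \eqref{E:F2} with $i=j+3$, the result is $(\ta^\kappa\tc^{2j+5},t\inv\tc^{-(2j+5)})$, since neither $\ta$ nor~$\tc$ right divides $\tc^{2j+5}t$. Cut $\ta^\kappa$ off and reverse the remaining pair. We obtain
$$(\ta^{-\kappa},\ V_1,\ x\inv,\ \ta^\kappa,\ \rho^{-(j+2)}F,\ V_3,\ V_4).$$

\emph{Step 4: extracting $\ta^\kappa$.} Cut the fifth block into $(\rho^{-(j+2)},F)$; this is the only time when there are $8$~blocks. Exchange $\ta^\kappa$ with $\rho^{-(j+2)}$, and merge the latter with~$x\inv$. Let $\ta^\kappa$ jump over $(V_1,x\inv\rho^{-(j+2)})$, by \eqref{E:F4} with $i=j+2$. A last merging restores~$V_2$.
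\end{proof}


\section{Inserting letters between blocks} \label{S:Chains}

By Lemma~\ref{L:Bracket}, handle reduction can reverse two blocks once suitable words $D$ and~$D\inv$ surround them. The difficulty is to bring these words to the right position, past long blocks, using few letters. This is the object of the present section.

Put $M=46$. We view $50$~strands as $M$ ordinary strands and one \emph{cable} made of four adjacent strands. The \emph{place} of the cable is the position $p\in\{1,\ldots,M+1\}$ of its first strand. A \emph{cabled word} is a word in the \emph{outer} letters $s_1^{\pm1},\ldots,s_M^{\pm1}$ and the \emph{inner} letters $\ta^{\pm1},\tb^{\pm1},\tc^{\pm1}$, together with an initial place. It stands for the $50$~strand word obtained by reading it from left to right as follows. When the place is~$p$, the letters $\ta,\tb,\tc$ stand for $\s_p,\s_{p+1},\s_{p+2}$, and $s_i^e$ stands for
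$$
\begin{cases}
\s_i^e&\text{for $i\le p-2$},\\
\s_{p-1}^e\s_p^e\s_{p+1}^e\s_{p+2}^e&\text{for $i=p-1$, the place becoming $p-1$},\\
\s_{p+3}^e\s_{p+2}^e\s_{p+1}^e\s_p^e&\text{for $i=p$, the place becoming $p+1$},\\
\s_{i+3}^e&\text{for $i\ge p+1$}.
\end{cases}
$$
In the first and last cases we say that the letter is \emph{idle}. Idle letters pass inner letters by commutations. If the initial place and the indices of all outer letters are at least~$k$, then the place remains at least~$k$, and only generators $\s_i$ with $i\ge k$ occur. In each formula below, both sides have the same initial place.

\begin{lemm} \label{L:Cabled}
Assume that the initial place is $p\ge3$. Put $\alpha=s_{p-2}$, $\beta=s_{p-1}$ and, for $p\le M$, $\gamma=s_p$. Then we have
\begin{gather}
\alpha\inv\beta^{-2}\alpha\red\beta\,\alpha^{-2}\beta\inv, \label{E:G1}\\
\alpha\beta\inv\gamma\beta\inv\alpha\inv\alpha\red\gamma\beta\inv\gamma\inv\cdot\gamma\alpha\beta\alpha\gamma\inv\beta^{-2}. \label{E:G2}
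\end{gather}
\end{lemm}

\begin{proof}
Formula~\eqref{E:G1} is an instance of Lemma~\ref{L:Nested}. For~\eqref{E:G2}, underlining the factor that is transformed, we find
\begin{align*}
\underline{\alpha\beta\inv\gamma\beta\inv\alpha\inv}\,\alpha
&\red\beta\inv\gamma\inv\alpha\inv\beta\,\underline{\alpha\inv\gamma\beta\alpha}\\
&\red\beta\inv\gamma\inv\,\underline{\alpha\inv\beta\gamma\beta\alpha}\,\beta\inv\\
&\red\underline{\beta\inv\gamma\inv\beta}\,\gamma\alpha\beta\alpha\gamma\inv\beta^{-2}\\
&\red\gamma\beta\inv\gamma\inv\,\gamma\alpha\beta\alpha\gamma\inv\beta^{-2}.
\end{align*}
The first step is Lemma~\ref{L:Nested}. The second is the mirror version of Lemma~\ref{L:Stair}$(i)$, since $\gamma\beta\alpha$ stands for $\s_{p+3}\ldots\s_{p-2}$. In the last two steps, the end letters of the underlined factor move the cable one place to the left and back, and the letters between them are idle. We then apply Lemma~\ref{L:Nested} four times, once for each strand of the cable, and rearrange by commutations.
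\end{proof}

\begin{defi}
We write $w\lead_Lw'$ if $\lambda w\mu\red w'$ holds for some braid words $\lambda,\mu$ such that $\lambda$ involves only $\s_1,\ldots,\s_L$. The \emph{cost} is the total length of $\lambda$ and~$\mu$.
\end{defi}

The relation $\lead_L$ is transitive, and costs add up. It includes writing letters $\s_i^{\pm1}$ with $i\le L$ on the left, and arbitrary letters on the right. By commutations,
\begin{equation} \label{E:Context}
\text{$w\lead_Lw'$ implies $w_0w\lead_Lw_0w'$ if all indices in $w_0$ are at least $L+2$.}
\end{equation}
When the words contain blocks, we mean that, for every choice of monotone words representing the blocks on the left, the relation holds for some choice on the right.

For $\delta=\pm1$, the \emph{staircase} of level~$L$ and sign~$\delta$ is
$$Z_L^\delta=s_L^\delta\,s_{L+1}^\delta\ldots s_M^\delta ;$$
here $\delta$ is a label, and $Z_L^-$ is the mirror image of~$Z_L^+$. From any place $p>L$, it stands for $\s_L^\delta\ldots\s_{M+3}^\delta$, and it moves the cable to~$p-1$.

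\begin{defi}
A \emph{chain} is a cabled word $Z_{L_1}^{\delta_1}v_1\ldots Z_{L_m}^{\delta_m}v_m$, where $v_i$ is a block of sign~$\delta_i$, and where $L_{i+1}\le L_i-5$ and $L_m\ge2$. Its \emph{level} is~$L_1$.
\end{defi}

The point is that a chain can produce any outer word of high enough indices in front of itself, and be restored afterwards.

\begin{prop} \label{P:Insert}
Let $S$ be a chain of level~$L$, let $w$ be an outer word whose indices are at least $L+4$, and assume that the initial place is at least~$L+4$. Then the following relations hold, at a cost bounded in terms of the length of~$w$ only.

(i) $S\lead_{L+1}wS$.

(ii) $w\,v\,S\lead_{L+1}v\,S$ for every block~$v$.

(iii) $Z\,v\,S'\lead_{L+1}v'\,Z\,v''S'$, if $S=ZvS'$, where $Z$ is the first staircase and $v$ is the first block, and $v$ can be cut into $(v',v'')$.

\noindent For the empty chain, (i) and (ii) hold for every~$w$ and every place, with $\lambda$ empty.
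\end{prop}

\begin{proof}
We use induction on the number of blocks, which is at most~$9$. By~\eqref{E:Context}, it is enough to prove $(i)$ and~$(ii)$ when $w$ is a single letter~$g$.

First, $(ii)$ follows from~$(i)$. By~$(i)$ we may insert $g\inv$ after~$v$, so it is enough to see $g\,v\,g\inv\red v$. This is clear if $g$ is idle. If $g$ moves the cable to the right, it is Lemma~\ref{L:Stair}$(ii)$ or its mirror version. If $g$ moves the cable to the left, Lemma~\ref{L:Stair}$(i)$ or its mirror version carries one of $g$, $g\inv$ across~$v$, after which they cancel.

Point~$(i)$ is trivial for the empty chain. So let $S=ZvS'$. By symmetry we may assume that $v$ is positive and $Z=Z_L^+$. Let $p\ge L+4$ be the initial place. For outer words $w_1,w_2$ with indices at least $L-1$, write $w_1\tri w_2$ if
$$w_1\,v\,S'\lead_{L+1}w_2\,v\,S'$$
holds at a cost that does not depend on the blocks. The chain $S'$ is empty or has level at most $L-5$. So the induction hypothesis and~\eqref{E:Context} allow us to insert, between $v$ and~$S'$, any outer letter of index at least~$L-1$. We establish five rules. In each of them, $q$ denotes the place at the end of~$w_1$.

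\smallskip
(a) \emph{We have $w_1\tri w_1g$ if $g$ is idle or $g=s_q\inv$.} Insert $g$ after~$v$, and carry it across~$v$ by commutations or by Lemma~\ref{L:Stair}$(i)$.

\smallskip
(b) \emph{We have $w_1g\tri w_1$ for every~$g$.} This is $(ii)$ for~$S'$.

\smallskip
(c) \emph{We have $w_1Z\tri w_1s_i\inv Z$ for $i>L$ and $q>L$.} Insert $s_{i-1}\inv Z\inv$ after~$v$, and apply Lemma~\ref{L:Bracket} to $Z\cdot v\,s_{i-1}\inv\cdot Z\inv$. We have $v\,s_{i-1}\inv\equiv s_{i-1}\inv\,v$. The latter fraction is irreducible, because every crossing of~$s_{i-1}$ involves an ordinary strand and no crossing of~$v$ does. Moreover, the word for which $s_{i-1}\inv$ stands is the only negative word in its class. So we obtain $s_i\inv\,Z\,Z\inv\,v$. Remove $Z\inv$ using~(b).

\smallskip
(d) \emph{If $q\ge L+2$ and the indices in~$w_1$ are at least $L+2$, then}
$$w_1\,s_{L+1}\inv s_{L+2}\inv\ldots s_{q-1}\inv\ \tri\ w_1\,s_{q-1}\,Z\ \tri\ w_1Z .$$
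Append a second $s_{q-1}\inv$ by~(a). Write $\s_{L-1}\inv\s_L\inv$ on the left and commute it past~$w_1$. We now have the word
$$w_1\cdot s_{q-1}s_{q-2}\ldots s_{i+2}\cdot s_{L-1}\inv s_L\inv\ldots s_i\inv\cdot s_{i+1}^{-2}$$
for $i=q-2$, the second factor being empty. From this word for some $i\ge L-1$, we obtain the word for $i-1$ as follows. Append the idle letter~$s_i$ by~(a), and apply~\eqref{E:G1} at place $i+2$ to turn $s_i\inv s_{i+1}^{-2}s_i$ into $s_{i+1}s_i^{-2}s_{i+1}\inv$. Delete the last letter by~(b), and commute $s_{i+1}$ to the left past $s_{L-1}\inv\ldots s_{i-1}\inv$.

We end with $w_1\,s_{q-1}\ldots s_L\,s_{L-1}^{-2}$. Delete the last two letters by~(b). The place is now~$L$, so $s_{L+1},\ldots,s_M$ are idle, and we append them by~(a). This gives $w_1\,s_{q-1}\ldots s_{L+1}\,Z$. Finally use~(c) to insert $s_{L+1}\inv,s_{L+2}\inv,\ldots$ before~$Z$, cancelling each of them with the letter that precedes it.

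\smallskip
(e) \emph{For $w_1$ as in~(d), we have $w_1Z\tri w_1s_iZ$ if $i\ge L+2$ and $s_i$ is idle at place~$q$.} By (c) and~(b), replace $Z$ with $Z_{L+1}^-$. Append~$s_{i-1}$, which is idle at place $q-1$. By the mirror version of Lemma~\ref{L:Stair}$(i)$, we have $Z_{L+1}^-\,s_{i-1}\red s_i\,Z_{L+1}^-$. Delete the letters $s_q\inv\ldots s_M\inv$ by~(b), and apply~(d).

\smallskip
We can now prove $Z\tri gZ$ for each letter~$g$ of index at least $L+4$. For a negative letter this is~(c), and for an idle positive letter it is~(e). For $g=s_{p-1}$, replace $Z$ with $s_{L+1}\inv\ldots s_{p-1}\inv$ by (c) and~(b), and use the first half of~(d).

There remains $g=s_p$. Use the notation of Lemma~\ref{L:Cabled}, and put $R=s_{L+2}\inv\ldots s_{p-2}\inv$. By (c), (e), (c) and~(b), we have $Z\tri R\,\alpha\beta\inv$. By~(a), we can append $\gamma$, $\beta\inv$, $\alpha\inv$ and~$\alpha$ in this order. Then \eqref{E:G2} and~(b) give $R\,\gamma\beta\inv\gamma\inv$. Write $\s_{L+1}\inv$ on the left and commute $\gamma$ to the front. The result is
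$$s_p\cdot s_{L+1}\inv s_{L+2}\inv\ldots s_p\inv,$$
and (d), with $w_1=s_p$ and $q=p+1$, turns it into~$s_pZ$. This proves~$(i)$.

For~$(iii)$, replace $Z$ with $s_{L+1}\inv\ldots s_{p-1}\inv$ by (c) and~(b), and turn $v$ into $v'v''$ by commutations. Carry $v'$ to the left across $s_{p-1}\inv$, by the mirror version of Lemma~\ref{L:Stair}$(i)$, and then across the other letters, which are idle. Apply (d) to the word that follows~$v'$, as \eqref{E:Context} allows.

In all cases, the number of letters written on the left and the number of appeals to the induction hypothesis are bounded in terms of~$M$. So the cost is bounded.
\end{proof}


\section{Long handle-free words} \label{S:Long}

Put $L_i=47-5i$, so that $L_1=42$ and $L_9=2$. For blocks $v_1,\ldots,v_m$ of signs $\delta_1,\ldots,\delta_m$, let
$$[v_1,\ldots,v_m]=Z_{L_1}^{\delta_1}v_1\ldots Z_{L_m}^{\delta_m}v_m,$$
with initial place~$46$. From now on, $\lead$ means $\lead_{43}$ at a cost bounded by an absolute constant.

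\begin{lemm} \label{L:Simulation}
Assume that one block operation transforms $(v_1,\ldots,v_m)$ into $(v'_1,\ldots,v'_{m'})$, with $m,m'\le8$. Then we have $[v_1,\ldots,v_m]\lead[v'_1,\ldots,v'_{m'}]$.
\end{lemm}

\begin{proof}
In the words below, the staircases have decreasing levels taken among $L_1,\ldots,L_9$. So the $r$th one has a level $L\le L_r$, and it starts at a place at least $47-r\ge L+4$. Everything on its left has indices at least~$L+4$. Hence, by~\eqref{E:Context}, Proposition~\ref{P:Insert} applies to every final segment that is a chain. In particular, point~$(ii)$ allows us to remove the staircase that precedes a block followed by a chain.

We can \emph{lower} a final segment, that is, decrease the levels of all its staircases by~$5$, if the last level is at least~$L_8$. To do so, treat the staircases from right to left. For $Z_L^\delta$, write $\s_{L-5}^\delta\ldots\s_{L-1}^\delta$ on the left of the word and commute it up to the staircase. Conversely, we can \emph{raise} a final segment when the level just above its first one is unused. Treat the staircases from left to right. For $Z_L^\delta$, insert $Z_{L+5}^\delta$ in front of it by Proposition~\ref{P:Insert}$(i)$, and then remove it.

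To merge $v_i$ and~$v_{i+1}$, remove the staircase between them, and raise the segment that follows~$v_{i+1}$.

To cut $v_i$, lower the segment that begins with the $i$th staircase. Insert $Z_{L_i}^{\delta_i}$ in front of it, and apply Proposition~\ref{P:Insert}$(iii)$.

To reverse $v_i$ and~$v_{i+1}$, we may assume by symmetry that $v_i$ is positive. Lower the segment that begins with the $i$th staircase, insert $Z_{L_i}^-$ in front of it, and remove the staircase between $v_i$ and~$v_{i+1}$. With $Z=Z_{L_{i+1}}^+$, the word now ends with
$$Z_{L_i}^-\;Z\,v_iv_{i+1}\;S',$$
where $S'$ is empty or is a chain of level~$L_{i+3}$. Insert $Z\inv$ in front of~$S'$. Lemma~\ref{L:Bracket} gives $Z_{L_i}^-\,v'_i\,Z\,Z\inv\,v'_{i+1}\,S'$. Remove $Z\inv$ by Proposition~\ref{P:Insert}$(ii)$, and raise~$S'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Main}]
It is enough to treat $n=50$. Let $j\ge1$, and let $V$ be the chain $[V_1,V_2,V_3,V_4]$, whose length is~$O(j)$. By Proposition~\ref{P:Cycle} and Lemma~\ref{L:Simulation}, we have
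$$V\lead[\ta^{-\kappa},\ta^\kappa,V_1,V_2,V_3,V_4].$$
In the latter word, remove the first staircase, and insert $s_{46}\inv$ in front of the second one. Then remove the second staircase, and insert $s_{46}\inv$ in front of the third one. The word now begins with $\ta^{-\kappa}\,s_{46}\inv\,\ta^\kappa\,s_{46}\inv$. This prefix stands for the word~$U$ of~\eqref{E:U}, and it brings the cable back to place~$46$. Raising the remaining chain twice, we obtain $V\lead UV$.

All indices in~$U$ are at least~$46$. So \eqref{E:Context} allows us to repeat the process, and we find words $\lambda,\mu$ of total length~$O(j)$ satisfying $\lambda V\mu\red U^jV'$. Here $V'$ is the word~$V$, with possibly other representatives for the blocks. The word $V'V\inv$ represents~$1$, so it reduces to the empty word by Proposition~\ref{P:Dehornoy}. Thus the word $\lambda V\mu V\inv$, whose length is~$O(j)$, satisfies
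$$\lambda V\mu V\inv\red U^j .$$

The only positive letters in~$U^j$ are the letters~$\s_{47}$, and each run of them lies between two letters~$\s_{46}\inv$. Hence $U^j$ is handle-free. Its length is $j(4j+6)$. By Lemma~\ref{L:Comm}, handle reductions alone lead from $\lambda V\mu V\inv$ to a handle-free word of that length. It remains to choose $j$ proportional to~$\ell$.
\end{proof}

\begin{rema}
For $n\ge52$ the initial word can be taken freely reduced: insert a letter~$\s_{51}$ after each of its letters. These letters commute with all the others, and they belong to the ends of no handle.
\end{rema}


\section{Two questions}

The number $50$ reflects the bookkeeping of Section~\ref{S:Long}, and we have not tried to lower it. Two other issues seem more significant. The first is the gap between Proposition~\ref{P:Main} and the exponential upper bound of~\cite{Dfo}.

\begin{ques}
For fixed~$n$, is the length of the words obtained by handle reduction bounded by a polynomial in the length of the initial word?
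\end{ques}

The second is the role of the order of reductions. Our construction keeps some handles in reserve, for instance the factor $DD\inv$ of Lemma~\ref{L:Bracket}. It also uses handles that contain letters of smaller index, which are excluded in the narrower definition adopted in some later accounts.

\begin{ques}
Does the strategy that always reduces the leftmost handle run in linear space for each fixed~$n$?
\end{ques}

By Proposition~\ref{P:Main}, a positive answer would have to exploit that particular strategy. Unlike termination, it cannot follow from an argument that applies to all sequences of handle reductions.


\end{document}
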